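# Spherical phase transition fronts with a temperature-dependent speed of sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic energy that a growing bubble transfers to the plasma is known analytically for planar walls with a constant speed of sound in each phase. We remove both restrictions for weak phase transitions. We obtain an elementary formula for the efficiency factor of a spherical bubble with a general equation of state, and we bound its error uniformly in the wall velocity. Where the efficiency is largest, it depends at leading order on the temperature derivative of the speed of sound. For transitions of any strength, we prove that the fluid profile is unique under a sharp condition on the sound speeds. This extends to convex equations of state a recent result for constant sound speeds.

## 1 Introduction

The bubbles of a cosmological first-order phase transition set the plasma in motion, and this motion sources gravitational waves. The signal is estimated from the kinetic energy of the self-similar flow around one bubble [1,2]. One therefore needs this energy as a function of the wall velocity and of the equation of state (EOS).

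Leitao and Mégevand [3] introduced an EOS with a different constant speed of sound $c_\pm$ in each phase. For planar walls they calculated the efficiency factor analytically, and they found a new solution, the subsonic detonation. Giese et al. [4] turned this EOS into a template for general models and integrated the spherical flow numerically. For the bag EOS, fits to numerical results are normally used [2].

Barni and Madge [5,6] recently classified all the solutions for constant sound speeds. They found *mixed hybrids*, in which the flow reverses across the wall. They also derived the value of $c_-$ below which ordinary hybrids cease to be unique, and left state-dependent sound speeds for future work. Such sound speeds have been treated numerically or by expanding around the bag EOS [7,8].

In this paper we consider spherical bubbles with a general EOS. Our main result is a closed expression for the efficiency of a weak transition, which covers deflagrations, hybrids, mixed hybrids and detonations at once. To our knowledge, such a uniform expression was not available even for the bag EOS. We also prove that the threshold of Refs. [5,6] guarantees uniqueness for every convex EOS, at any strength.

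Several ingredients are classical. The linearized spherical profiles, which fail near the speed of sound, are given in Refs. [9]. The weak Jouguet detonation of the bag model was treated in Ref. [1]. The logarithmic form of near-sonic spherical waves is known from nonrelativistic gas dynamics [10]. Intersecting wave curves is the usual method for Riemann problems [11], and rigorous results on radial flows of a single phase can be found in Refs. [12].

Sections 2 and 3 introduce the thermodynamic parameters and the fluid equations. Uniqueness is proved in Sec. 4. We derive the efficiency factor in Sec. 5, examine it in Sec. 6, and conclude in Sec. 7. Two appendices contain the integrals and the error estimates.

## 2 The equation of state

The indices $+$ and $-$ denote the phases in front of and behind the wall. Each phase has a smooth pressure $p(T)$, entropy density $s=dp/dT>0$, enthalpy $w=Ts$ and energy density $e=w-p$. The speed of sound satisfies $0<c<1$, with

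$$c^2=\frac{dp}{de}=\frac{d\ln T}{d\ln s},\qquad \frac{dp}{dw}=\frac{c^2}{1+c^2}. \tag{1}$$

Its temperature dependence will enter through

$$G=1-c^2+\frac12\frac{dc^2}{d\ln T}. \tag{2}$$

This is the relativistic fundamental derivative [13], and the EOS is called convex if $G>0$. The model of Ref. [3] has $G=1-c^2$. In general, $G$ and $c$ are independent.

Far from the bubble the plasma has temperature $T_n$ and enthalpy $w_n$. We measure the strength of the transition by the pressure difference at equal enthalpy,

$$a=(1+c_-^2)\,\frac{p_-(w_n)-p_+(w_n)}{w_n}, \tag{3}$$

with $c_-$ also evaluated at $w_n$. For the bag EOS, $a$ is the usual parameter $\alpha$. For constant sound speeds, $a=3c_-^2\alpha_{\bar\theta}$, where $\alpha_{\bar\theta}$ is the pseudotrace strength of Ref. [4].

## 3 Hydrodynamics

### 3.1 Fluid equations

The fluid velocity $v$ depends only on $\xi$, the radius divided by the time since nucleation. Entropy conservation and the Euler equation read

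$$[\xi^2s\gamma(\xi-v)]'=3\xi^2s\gamma,\qquad [T\gamma(1-\xi v)]'=-T\gamma v .$$

We introduce rapidities through

$$\xi=\tanh\rho,\qquad v=\tanh\eta,\qquad \mu\equiv\frac{\xi-v}{1-\xi v}=\tanh\theta,$$

so that $\theta=\rho-\eta$. The equations become

$$\frac{d\ln(s\sinh\theta)}{d\rho}=\frac3\mu-\frac2\xi,\qquad \frac{d\ln(T\cosh\theta)}{d\rho}=\mu . \tag{4}$$

Let $x=1-c^2/\mu^2$, which is negative for subsonic flow and positive for supersonic flow. Then Eqs. (4) are equivalent to

$$d\ln T=\mu\,d\eta,\qquad (\xi-\mu)\,d\rho=\frac{\xi x}{2(1-x)}\,d\eta . \tag{5}$$

Since $\xi-\mu=\xi v(1-\mu^2)/(\mu+v)$, we have

$$\frac{d\mu}{d\eta}=\frac{x(\mu+v)}{2v(1-x)}-(1-\mu^2),$$

and differentiating the definition of $x$ gives

$$\frac{dx}{d\eta}=\frac xv+\frac{3x-2G}{\mu}. \tag{6}$$

These equations are exact for any EOS.

### 3.2 Discontinuities

The energy and momentum fluxes in the frame moving with velocity $\xi$ are

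$$F=w\sinh\theta\cosh\theta,\qquad \Pi=w\sinh^2\theta+p .$$

Both are continuous at the wall and at shocks. Within one phase, any change of state satisfies

$$\begin{aligned}dF/F&=d\ln(s\sinh\theta)+d\ln(T\cosh\theta),\\ d\Pi/F&=\mu\,d\ln(s\sinh\theta)+\mu^{-1}d\ln(T\cosh\theta).\end{aligned}\tag{7}$$

At fixed $F$ it follows that

$$\frac{\partial\ln T}{\partial\theta}=-\frac{c^2(1+\mu^2)}{\mu(1+c^2)},\qquad \frac{\partial\Pi}{\partial\theta}=\frac{w\mu x}{1+c^2},\qquad \left.\frac{\partial x}{\partial\theta}\right|_{x=0}=\frac{2G}{c}. \tag{8}$$

For $G>0$, therefore, $\Pi(\theta)$ has at most one stationary point, a minimum at the sonic state. A shock of given velocity that compresses plasma at rest then has a unique state behind it, and this state is subsonic.

### 3.3 Fluid profiles

We treat the wall velocity $\xi_w$ as a free parameter. On the two sides of the wall, the values of $v$ are denoted $U_\pm$ and those of $\mu$ are denoted $v_\pm$.

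By a *profile* we mean a solution which has, on each side, either plasma at rest or a single wave. A wave has $x\le0$ in front of the wall and $x\ge0$ behind it, so $|v|$ decreases away from the wall. It joins plasma at rest either continuously or through a shock.

The profiles of most interest are the following [3,5]. The sound speeds in the table are the local ones.

| Profile | Fluid velocities | Condition at the wall |
|---|---|---|
| Deflagration | $U_+>0,\ U_-=0$ | $v_-\le c_-$ |
| Hybrid | $U_+>0,\ U_->0$ | $v_-=c_-$ |
| Mixed hybrid | $U_+\le0,\ U_->0$ | $v_+\le c_+$ and $v_-\ge c_-$, with one equality |
| Detonation | $U_+=0,\ U_->0$ | $v_+\ge c_+$ and $v_-\ge c_-$ |

Hybrids with $U_+<U_-$ are the subsonic detonations of Ref. [3].

The quantity we wish to calculate is

$$K=\frac{3}{\xi_w^3w_n}\int w\gamma^2v^2\,\xi^2d\xi . \tag{9}$$

The efficiency factor defined in Ref. [3] is $\tilde\kappa=Kw_n/\Delta e_n$, with $\Delta e_n=e_+(T_n)-e_-(T_n)$. The conventional factor for the bag EOS is $\kappa=4K/(3\alpha)$.

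## 4 Uniqueness of the profile

In this section the transition has arbitrary strength, and $G>0$ in both phases. We fix $T_n$ and $\xi_w$. The states allowed on each side of the wall form a curve in the $(F,\Pi)$ plane, and a solution is an intersection of the two curves. We shall compare their slopes.

### 4.1 The flow in front of the wall

Consider a shock of rapidity $\rho_s$, and continue the flow inwards. By Eqs. (5) and (6), $x$ stays negative, $v$ and $T$ grow, and $\mu$ decreases. The flow is regular until $\mu$ vanishes.

Let $\delta$ denote the derivative with respect to $\rho_s$ at fixed $\rho$, and define

$$X=-\delta\ln(s\sinh\theta),\qquad Y=\delta\ln(T\cosh\theta).$$

Solving these definitions for $\delta\eta$, and varying Eqs. (4), we obtain

$$\delta\eta=\frac{\mu(c^2X+Y)}{c^2-\mu^2},\qquad \frac{dY}{d\rho}=\frac{\mu^2}{3}\frac{dX}{d\rho}=-(1-\mu^2)\,\delta\eta . \tag{10}$$

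To find the initial values, note that along any flow Eqs. (4) and (7) give

$$\frac{d\ln F}{d\rho}=\mu+\frac3\mu-\frac2\xi,\qquad \frac1F\frac{d\Pi}{d\rho}=4-\frac{2\mu}{\xi}. \tag{11}$$

Plasma at rest corresponds to $\mu=\xi$. Differentiating the continuity of $F$ and $\Pi$ at the shock with respect to $\rho_s$ gives

$$Y-X=\xi-\mu+\frac3\xi-\frac3\mu,\qquad \frac Y\mu-\mu X=\frac{2\mu}{\xi}-2 .$$

Hence, at the shock,

$$Y=\frac{\mu(\xi-\mu)(1-\mu\xi)}{\xi(1-\mu^2)}>0,\qquad R\equiv\frac{\mu^2X}{Y}=3+2\mu v, \tag{12}$$

where we used $1+\mu v=(1-\mu^2)/(1-\mu\xi)$.

Thus $X>Y>0$ at the shock. While this holds, Eq. (10) gives $\delta\eta>0$, and both $Y$ and $X-Y$ grow inwards. The inequalities therefore hold throughout the wave. In particular, $\delta F=F(Y-X)<0$.

Suppose that one of these flows reaches $\xi_w$. The temperature just behind the shock obeys $(1-\mu^2/c^2)\,d\ln T/d\rho_s=2Y>0$. The shock can therefore be weakened continuously until its velocity falls to $\max\{\xi_w,c_+(T_n)\}$. Since $\delta\eta>0$, this increases $\mu$ at each $\xi$, so all the weaker flows also reach $\xi_w$. The states in front of the wall thus form the graph of a function $\Pi_+(F)$ over an interval.

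Its slope follows from Eq. (7):

$$\frac{d\Pi_+}{dF}=\frac{\mu X-Y/\mu}{X-Y}=\frac{\mu(R-1)}{R-\mu^2}.$$

This increases with $R$, so we need an upper bound on $R$. From Eq. (10),

$$\frac{d\ln R}{d\rho}=\frac2\mu\frac{d\mu}{d\rho}+(1-\mu^2)\frac{\delta\eta}{Y}\left(1-\frac3R\right).$$

We have $d\mu/d\rho>0$ and $dv/d\rho<0$. Wherever $R=3+2\mu v$, it follows that

$$\frac{dR}{d\rho}>\frac{2R}{\mu}\frac{d\mu}{d\rho}>2v\frac{d\mu}{d\rho}>\frac{d(3+2\mu v)}{d\rho}.$$

Going inwards from the shock, $R$ therefore falls below $3+2\mu v$ and cannot return to it. At the wall this gives

$$\frac{d\Pi_+}{dF}\le\frac{2v_+}{3-v_+\xi_w}. \tag{13}$$

The EOS does not appear in this bound.

Now let $\bar c$ be the supremum of $c_+(T)$ for $T\ge T_n$. The product $\mu\xi$ decreases inwards from its value at the shock, which is $\Delta p/\Delta e\le\bar c^2$. Also, $v_+<\bar c$ and $v_+<\xi_w$. Consequently,

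$$\frac{d\Pi_+}{dF}<\min\left\{\xi_w,\ \frac{2\bar c}{3-\bar c^2}\right\}. \tag{14}$$

### 4.2 Matching at the wall

Behind a deflagration or a hybrid we have $v_-=\min\{\xi_w,c_-(T_-)\}$. Along this family, $d\ln F/d\ln T_-$ equals $1+c^{-2}$ where $v_-=\xi_w$, and $(1+c^{-2})G/(1-c^2)$ where $v_-=c_-$. Both are positive, so the family is also a graph $\Pi_-(F)$. By Eq. (7), its slope is

$$\frac{d\Pi_-}{dF}=\begin{cases}\dfrac{\xi_w^2+c_-^2}{\xi_w(1+c_-^2)}>\xi_w, & v_-=\xi_w,\\[3mm] \dfrac{2c_-}{1+c_-^2}, & v_-=c_- .\end{cases} \tag{15}$$

**Theorem 1.** *Let $G>0$ in both phases, and fix $T_n$ and $\xi_w$. There is at most one deflagration. Suppose also that, at all temperatures,*

$$c_-(T)\ge\frac{3-\bar c^2-\sqrt{(1-\bar c^2)(9-\bar c^2)}}{2\bar c}. \tag{16}$$

*Then there is at most one solution among all deflagrations and hybrids. There is none if $\xi_w>c_+(T_n)$ and a detonation exists.*

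For the first statement, compare Eq. (14) with the slope of the curve $v_-=\xi_w$. Condition (16) is equivalent to $2c_-/(1+c_-^2)\ge2\bar c/(3-\bar c^2)$. It makes $\Pi_--\Pi_+$ strictly increasing in $F$, which proves the second statement.

For the third, note that when $\xi_w>c_+(T_n)$ the largest flux $F_0$ on the curve $\Pi_+$ is reached with the shock at the wall. The fluxes are then those of undisturbed plasma, and hence those of the detonation. By Eq. (8), $\Pi_-(F_0)$ is the minimum of $\Pi$ over the states of the $-$ phase with flux $F_0$ and $\mu\le\xi_w$. Thus $\Pi_-(F_0)\le\Pi_+(F_0)$, and the curves cannot meet at any $F<F_0$. This completes the proof.

The right-hand side of Eq. (16) is the threshold that Barni and Madge derived for constant sound speeds (Eq. (6) of Ref. [6]). They showed that hybrids are not unique below it, so the condition cannot be relaxed. For $\bar c=1/\sqrt3$ it reads $c_-\ge(4-\sqrt{13})/\sqrt3\simeq0.23$.

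Comparing two deflagrations or hybrids involves only the temperatures between $T_n$ and the larger $T_+$, and those between the two values of $T_-$. For this purpose the hypotheses are needed only in these ranges.

## 5 The efficiency factor

From now on, $c_\pm$ and $G_\pm$ denote values at enthalpy $w_n$. We assume that both phases exist for $1/2\le w/w_n\le2$ and satisfy there

$$m\le c\le1-m,\qquad m\le|G|\le1/m,\qquad |dG/d\ln w|\le1/m,$$

for some $m>0$. Either sign of $G$ is allowed. Constants in error terms depend only on $m$. In particular, they are independent of $\xi_w\in(0,1)$.

We call a profile *weak* if $\epsilon=\max|U_\pm|/\xi_w$ is below a sufficiently small constant, depending on $m$. We define

$$D_\pm=\pm\frac{c_\pm^2-\xi_w^2}{2\xi_w},\qquad A_\pm=2D_\pm U_\pm\pm G_\pm U_\pm^2 , \tag{17}$$

and $S=\sum_\pm|U_\pm|(|D_\pm|+|U_\pm|)$. Note that $\epsilon^2\lesssim S\lesssim\epsilon$.

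### 5.1 A single wave

In App. A we integrate Eq. (6) across one wave. Its contribution to $K$ is

$$K_\pm=\pm U_\pm^2\left[\frac{4c_\pm^2}{(c_\pm+\xi_w)^2}-1+\frac{2G_\pm U_\pm}{3c_\pm}\left(1-\frac{E_\pm}{4}\right)\right], \tag{18}$$

with error $O(U_\pm^2S)$. The wave ends in a shock if and only if $\pm G_\pm U_\pm>0$. In that case

$$E_\pm=\min\left\{1,\ \exp\left[-\frac32-\frac{3(c_\pm-\xi_w)}{G_\pm U_\pm}\right]\right\}, \tag{19}$$

and otherwise $E_\pm=0$.

We also need the reheating. Let $W=F/(\sinh\rho\cosh\rho)$, which is continuous everywhere and equals $w$ where the plasma is at rest. Appendix A gives, at the wall,

$$\ln\frac{W}{w_n}=-\frac{c_++2\xi_w-c_+\xi_w^2}{c_+(c_++\xi_w)^2}\,A_++O(\epsilon S). \tag{20}$$

The same calculation for the inner wave shows that the enthalpy at the bubble center is $w_n[1+O(S)]$. Appendix A uses the parameters of this central plasma for the inner wave. Replacing them by $w_n$, $c_-$ and $G_-$, as we did in Eq. (18), costs only $O(U_-^2S)$.

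### 5.2 The complete profile

In each phase, we integrate $\partial\Pi/\partial\theta$ at fixed $F$ from the state at rest, $\theta=\rho_w$, to the state at the wall. At $\theta=\rho_w$ the enthalpy is $W$, and Eq. (8) gives

$$\frac{\partial\Pi}{\partial\theta}=\frac{W(\xi_w^2-c^2)}{\xi_w(1+c^2)},\qquad \frac{\partial^2\Pi}{\partial\theta^2}=\frac{2GW}{1+c^2}+O\!\left(\frac{W|c-\xi_w|}{\xi_w^2}\right).$$

The third derivative is $O(W/\xi_w^3)$. Taylor's theorem then yields

$$\Pi_\pm=W\sinh^2\rho_w+p_\pm(W)\pm\frac{w_nA_\pm}{1+c_\pm^2}+O(w_n\epsilon S).$$

We equate these two fluxes and expand $p_\pm(W)$ around $w_n$ using Eq. (1). This gives

$$a-\frac{c_+^2-c_-^2}{1+c_+^2}\ln\frac W{w_n}=\frac{1+c_-^2}{1+c_+^2}A_++A_-+O(\epsilon S).$$

Inserting Eq. (20), we arrive at the following result.

**Theorem 2.** *Every weak profile, for any $c_\pm$ and any signs of $a$, $G_\pm$ and $U_\pm$, satisfies*

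$$K=K_++K_-+O(\epsilon^2\xi_w^2S),\qquad a=\chi A_++A_-+O(\epsilon S), \tag{21}$$

*where*

$$\chi=1-\frac{(c_+^2-c_-^2)(c_++2\xi_w)}{c_+(c_++\xi_w)^2}. \tag{22}$$

Besides the profiles in the table, this covers the inverse profiles of Ref. [5]. For $G_-<0$, every weak detonation is followed by a rarefaction shock (compare the shocked detonations of Ref. [8]), and Eq. (18) gives its energy.

### 5.3 The explicit solution

For each profile in the table, one side of the wall is either at rest or sonic. The second of Eqs. (21) is then a quadratic equation for the velocity on the other side. With the notation $[D]=\max(D,0)$, all the cases combine into

$$A_-=\min\left\{\frac{[D_-]^2}{G_-},\ a+\chi\frac{[D_+]^2}{G_+}\right\},\qquad A_+=\frac{a-A_-}{\chi}, \tag{23}$$

$$U_\pm=\pm\frac{\sqrt{D_\pm^2\pm G_\pm A_\pm}-D_\pm}{G_\pm}, \tag{24}$$

where we set $U_\pm=0$ if $A_\pm=0$.

**Theorem 3.** *Let $a>0$ be small, $G_\pm>0$, and $0\le c_+-c_-\le\sqrt a/m$. Evaluate Eq. (18) with the velocities (23)–(24). Every weak deflagration, hybrid, mixed hybrid or detonation has*

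$$K=(K_++K_-)\,[1+O(\sqrt a)], \tag{25}$$

*uniformly for $0<\xi_w<1$. For deflagrations with $\xi_w\le\min c_\pm-m$ and detonations with $\xi_w\ge\max c_\pm+m$, the relative error is $O(a)$ and no restriction on $c_+-c_-$ is needed.*

The proof is given in App. B. It requires some care because Eq. (24) has a square-root singularity at the Jouguet point. The restriction on $c_+-c_-$ is mild: the singlet-model benchmarks of Ref. [4] have $c_+-c_-<0.01$ and $\sqrt a>0.1$.

## 6 Dependence on the equation of state

Far from the speed of sound, Eq. (25) reduces to

$$K\simeq\begin{cases}\dfrac{a^2\xi_w^2}{\chi^2(c_+^2-\xi_w^2)^2}\left[\dfrac{4c_+^2}{(c_++\xi_w)^2}-1\right] & \text{(deflagrations)},\\[4mm] \dfrac{a^2\xi_w^2}{(\xi_w^2-c_-^2)^2}\left[1-\dfrac{4c_-^2}{(c_-+\xi_w)^2}\right] & \text{(detonations)}.\end{cases}$$

Here $G_\pm$ drop out, so constant sound speeds give the correct leading order. For the bag EOS and $\xi_w\to1$ we find $\kappa=3(2\sqrt3-3)\alpha\simeq1.39\alpha$, close to the limit $1.37\alpha$ of the fit in Ref. [2].

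Near the speed of sound the situation is different. The Jouguet detonation has

$$\xi_J\simeq c_-+\sqrt{aG_-},\qquad K_J\simeq\frac{a^{3/2}}{3c_-\sqrt{G_-}} . \tag{26}$$

The ratio of $K_J$ to its value for constant sound speeds, with the same $a$ and $c_\pm$, tends to $\sqrt{(1-c_-^2)/G_-}$ as $a\to0$. It need not approach one.

As an example, the low-energy phase of Ref. [8] has $c^2=[1-(e/e_*)^n]/3$, which gives

$$G=1-c^2-\frac{nw(1-3c^2)}{6c^2e}.$$

For $n=4$ and $c_-^2=0.3$ we have $G_-\simeq0.41$, and the ratio is $1.31$.

When $c_\pm=c$ and $G_\pm=G$, hybrids occupy the range $0<\sigma<1$ of the variable $\sigma=(\xi_w-c)/\sqrt{aG}$. They have $U_-\simeq\sigma\sqrt{a/G}$ and $U_+\simeq(1+\sigma)\sqrt{a/G}$. The peak of the efficiency then has the universal shape

$$\frac K{K_J}\simeq2+3\sigma-\frac{(1+\sigma)^3}{2}\exp\left[-\frac{3(1-\sigma)}{2(1+\sigma)}\right], \tag{27}$$

with a maximum of about $2.49$ at $\sigma\simeq0.45$.

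For the bag EOS, the endpoint $\sigma=1$ gives $\kappa=(2\sqrt2/3)\sqrt\alpha$. This reproduces the limit $(4/27)\sqrt{3\alpha/2}$ of Ref. [1] once the factor $\xi_w^{-3}$ of Eq. (9) is included. At $\xi_w=c$ we obtain $\kappa\simeq1.78\sqrt\alpha$. The true exponent is thus $1/2$, while the fit of Ref. [2] uses $2/5$.

Finally, we can locate the subsonic detonations at leading order. A hybrid has $U_-=(\xi_w-c_-)/G_-<\sqrt{a/G_-}$. By Eq. (21), the condition $U_+<U_-$ becomes

$$2(c_+-c_-)>\frac{a}{U_-}+(G_--G_+)U_- .$$

The right-hand side decreases over the allowed range of $U_-$. Subsonic detonations therefore occur when

$$c_+-c_->\sqrt{aG_-}\left(1-\frac{G_+}{2G_-}\right). \tag{28}$$

For constant sound speeds this requires $c_+>c_-$ and a weak enough transition, as found in Ref. [3]. If $G_+>2G_-$, they occur even for $c_+=c_-$.

## 7 Conclusions

We have obtained the efficiency factor of a spherical bubble in a weak phase transition in closed form, Eqs. (18) and (23)–(25). The EOS enters through five numbers: the strength $a$, the sound speeds $c_\pm$ and the fundamental derivatives $G_\pm$. The last two are not independent parameters of the usual template model, and they set the height and width of the efficiency peak. We have also shown that condition (16) makes deflagrations and hybrids unique for any convex EOS and any strength.

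The efficiency formula is asymptotic, and we have not evaluated the constants in its error terms. Strong transitions still require numerical integration. So do QCD-like theories in which the $-$ phase has no state of enthalpy $w_n$. Whether a given profile is realized also depends on friction and entropy production at the wall, which we have not considered.

## Appendix A: Integrals across a weak wave

Consider one wave with velocity $U$ at the wall. Upper signs refer to a wave in front of the wall, and the index $w$ marks values at the wall. In this appendix, $c$, $G$, $T_0$ and $w_0$ refer to the plasma at rest where the wave ends. We write

$$b=\frac{2G}{c},\qquad \epsilon=\frac{|U|}{\xi_w},\qquad \Delta=|c-\xi_w|+|U|,\qquad t=\frac vU .$$

**The velocity profile.** Throughout the wave $\mu\gtrsim\xi_w$, because $\xi\ge\xi_w$ in front of the wall and the flow is supersonic behind it. By Eqs. (5) and (8), the ratios $\xi/\mu$, $w/w_0$, $c(T)/c$ and $G(T)/G$ are all $1+O(\epsilon)$.

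Using $1/\mu=\sqrt{1-x}/c(T)$ and $|\sqrt{1-x}-1|\le|x|$, Eq. (6) becomes

$$\frac{d}{d\eta}\frac{x}{\sinh\eta}=O(\xi_w^{-1})\frac{x}{\sinh\eta}-\frac{b\,[1+O(\epsilon)]}{\sinh\eta}.$$

The integrating factor is $1+O(\epsilon)$, so

$$x=t\,x_w[1+O(\epsilon)]+bU\,t\ln(1/t)\,[1+O(\epsilon)]. \tag{A1}$$

Define $\zeta=(1-tx_w)^{-1/2}$ and $r=\zeta(1)=\mu_w/c(T_w)$. Then Eq. (A1) implies $\mu=c\zeta[1+O(\epsilon)]$.

**The end of the wave.** Suppose the wave ends in a shock at $t=t_s$. The integral of $\partial\Pi/\partial\theta$ between the two sides vanishes, so $x$ has a zero between them. By Eq. (8), the value on the side of the wave is

$$x=-\tfrac12bUt_s\,[1+O(\epsilon)].$$

This has the required sign only if $\pm GU>0$. Conversely, if $\pm GU>0$, Eq. (A1) changes sign at a positive $t$, and the wave cannot reach $v=0$ continuously. Hence $t_s=0$ for $\pm GU<0$, and otherwise

$$\ln\frac1{t_s}=y-\frac12+O(\epsilon y),\qquad y\equiv-\frac{x_w}{bU}\ge\frac12-O(\epsilon). \tag{A2}$$

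**The temperature.** By Eq. (8), $\ln T$ jumps by $cUt_s[1+O(\epsilon)]$ at the shock. Since $yt_s$ is bounded, $\zeta=1+O(\epsilon)$ for $t<t_s$. The jump is therefore included by extending the integral of $\mu\,d\eta$ down to $t=0$:

$$\ln\frac{T_w}{T_0}=cU\int_0^1\zeta\,dt\,[1+O(\epsilon)]=\frac{2cUr}{1+r}[1+O(\epsilon)].$$

We combine this with $dc/d\ln T=(G-1+c^2)/c$ and $\mu_w=\xi_w-(1-\xi_w^2)U+O(U^2)$ to get

$$r=\frac{\xi_w-GU}{c}+O(|U|\Delta). \tag{A3}$$

If there is a shock and $\Delta$ is small, it follows that

$$y=\left[1+\frac{c-\xi_w}{GU}\right][1+O(\Delta)],\qquad \Delta=O(y|U|).$$

Since $y^2e^{-y}$ is bounded, $t_s^3=E+O(\epsilon)$, with $E$ given by Eq. (19). If $\Delta$ is not small, both $t_s^3$ and $E$ are exponentially small in $1/|U|$.

**Energy and reheating.** Equations (5) and (11) give the exact relation

$$\frac{d\ln W}{d\eta}=\left(\frac3\mu-\xi\right)\frac{x}{2(1-x)} .$$

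Equation (5) also gives $|d\xi|=c\zeta^3|x|\,dt/(2t)$, up to a factor $1+O(\epsilon)$. Up to such factors in the integrands, and normalizing $K$ with $w_0$, we have

$$K_{\rm wave}=\mp\frac{3U^2}{2r^3}\int_{t_s}^1t\,x\,\zeta^5dt,\qquad \ln\frac W{w_0}=\frac U2\int_{t_s}^1x\left(\frac{3\zeta}c-c\zeta^3\right)dt .$$

These integrals have the form $\int t^{k-2}x\,\omega(\zeta)\,dt$, with $k=3$ and $k=2$ respectively. We claim that

$$\begin{aligned}\int_{t_s}^1t^{k-2}x\,\omega\,dt={}&x_w\int_0^1t^{k-1}\omega\,dt+\omega(r)\frac{bU}{k^2}\left[1+\left(\frac k2-1\right)t_s^k\right]\\&+O\big(\epsilon\,\omega(r)(|x_w|+|U|)\big).\end{aligned}\tag{A4}$$

For $x_w<0$ we have $r\le\zeta\le rt^{-1/2}$, while for $x_w\ge0$ the variable $\zeta$ is of order one. In both integrals, therefore, $t^{k-1}\omega=O(\omega(r)t^{-1/2})$. This places all the factors $1+O(\epsilon)$ within the error term.

If $|x_w|>1/2$, then $t_s$ is zero or exponentially small, and everything except the first term is within the error. If $|x_w|\le1/2$, then $\omega(\zeta)=\omega(r)[1+O(x_w)]$. The logarithmic term of Eq. (A1) contributes $O(U)$, and so does the part $t<t_s$ of the first term. In these two pieces we may replace $\omega$ by $\omega(r)$. Integrating them and using Eq. (A2) gives Eq. (A4).

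The remaining integrals are elementary in the variable $\zeta$:

$$\frac{3x_w}{2r^3}\int_0^1t^2\zeta^5dt=1-\frac4{(1+r)^2},$$

$$\frac{x_w}2\int_0^1t\left(\frac{3\zeta}c-c\zeta^3\right)dt=\frac{(r-1)(1+2r-c^2r^2)}{cr(1+r)} .$$

Substituting Eq. (A3), we obtain Eq. (18) with error $O(\epsilon U^2\Delta)$, and

$$\ln\frac W{w_0}=-\frac{c+2\xi_w-c\xi_w^2}{c(c+\xi_w)^2}\left[\frac{c^2-\xi_w^2}{\xi_w}U+GU^2\right]+O(\epsilon^2\Delta).$$

Since $\epsilon\Delta=O(S)$, these are the results used in Sec. 5.1.

## Appendix B: Error of the explicit solution

Here we prove Theorem 3. The sign of $x$ at the wall, together with Eqs. (A2) and (A3), gives

$$\begin{aligned}G_-U_-&\le D_-+O(S)&&\text{if }U_->0,\\ G_+|U_+|&\le D_++O(S)&&\text{if }U_+<0,\\ G_+U_+&\ge-2D_+-O(S)&&\text{if }U_+>0.\end{aligned}\tag{B1}$$

Each profile in the table also satisfies one of

$$G_-U_-=[D_-]+O(S),\qquad -G_+U_+=[D_+]+O(S). \tag{B2}$$

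The first holds for deflagrations and whenever $v_-$ is sonic. The second holds for detonations and whenever $v_+$ is sonic.

**Size of the flow.** We first show that $S=O(a)$. If $U_+<0$, then $\xi_w$ lies within $O(S)$ of the interval $[c_-,c_+]$. Equation (B1) gives $S\lesssim(c_+-c_-)^2+S^2$, and hence $S\lesssim a$.

Now let $U_+\ge0$, and write $S=S_++S_-$ for the contributions of the two sides. Equation (B1) gives $A_+\ge-O(\epsilon S)$ and $S_-\lesssim A_-+O(\epsilon S)$. By Eq. (21), both $S_-$ and $A_+$ are then $O(a+\epsilon S)$. If $U_+>0$, the first of Eqs. (B2) holds, so

$$D_+\ge-D_-\ge-G_-U_--O(S).$$

It follows that $S_+\lesssim|A_+|+U_-^2+\epsilon S$. Thus $S\lesssim a+\epsilon S$. In all cases, therefore, $S=O(a)$ and $\epsilon=O(\sqrt a)$.

**Away from the speed of sound.** For a large enough constant $C$, all hybrids and mixed hybrids have $|\xi_w-c_-|\le C\sqrt a$. Outside this window there is a single wave, with $|U|\lesssim a/|D|\ll|D|$. The logarithmic derivatives of $A_\pm$ and $K_\pm$ with respect to $U$ are then close to $1$ and $2$.

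The errors in Eq. (21) thus produce a relative error $O(\epsilon)$ in $K$, where $\epsilon\lesssim a/|c_\pm-\xi_w|$. This argument applies for any $c_\pm$ when $\xi_w$ is a fixed distance outside the interval between them, which proves the last statement of the theorem.

**Near the speed of sound.** Inside the window, $D_\pm$ and $U_\pm$ are $O(\sqrt a)$. We shift $U_\pm$ by $O(a)$ so that Eqs. (B1) hold without error terms. This changes $A_\pm$ by $O(a^{3/2})$ and $K_\pm$ by $O(a^2)$. We then have

$$A_-\le[D_-]^2/G_-,\qquad A_+\ge-[D_+]^2/G_+ .$$

By Eq. (B2), one of these bounds is saturated up to $O(a^{3/2})$. Together with Eq. (21), this shows that $A_\pm$ are given by Eq. (23) up to $O(a^{3/2})$.

In the window, $K_\pm=k_\pm+O(a^2)$, where

$$k_\pm=\frac{U_\pm^2}{c_\pm}\left[D_\pm\pm\frac23G_\pm U_\pm\left(1-\frac{E_\pm}4\right)\right].$$

Here $E_-=0$, and $E_+$ is evaluated with $D_+$ in place of $c_+-\xi_w$.

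On the ranges allowed by Eq. (B1), $A_\pm$ determines $U_\pm$ through Eq. (24). The only exception occurs for $D_+<0$, where both $U_+=0$ and $U_+=2|D_+|/G_+$ give $A_+=0$. Both also give $k_+=0$. Thus $k_\pm$ is a continuous function of $A_\pm$.

Both $dk_\pm/dU_\pm$ and $dA_\pm/dU_\pm$ are proportional to $D_\pm\pm G_\pm U_\pm$, which vanishes at the sonic point. This factor cancels in their ratio:

$$\frac{dk_\pm}{dA_\pm}=\frac{U_\pm}{c_\pm}\left(1-\frac{E_\pm}4\right). \tag{B3}$$

The errors $O(a^{3/2})$ in $A_\pm$ therefore produce an error $O(a^2)$ in $K$.

Finally, $|A_\pm|\lesssim\sqrt a\,|U_\pm|$, so Eq. (B3) implies $k_\pm\gtrsim A_\pm^2/\sqrt a$. At least one of the $A_\pm$ is of order $a$, and hence $K\gtrsim a^{3/2}$. The relative error is $O(\sqrt a)$, as claimed.
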